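\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{pr}{Proposition}[section]
\newtheorem{Lm}[pr]{Lemma}
\newtheorem{thm}[pr]{Theorem}
\newtheorem{rem}[pr]{Remark}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\title{Non-selfadjoint Zakharov-Shabat operators\\ along generic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kappeler, Lohrmann, and Topalov that the
standard potentials of the focusing Zakharov-Shabat operator on the circle form a path
connected and dense subset of each Sobolev space $H^N$, $N\ge0$. We show that on a
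generic straight line through an arbitrary potential, all other points have simple
periodic spectrum. Hence two line segments suffice to join any two standard potentials.
The proof combines one computation with $2\times2$ matrices and Sard's theorem.
\end{abstract}

\section{Introduction}

For an operator depending on real parameters, one may ask whether any two parameter
values can be joined by a path along which no eigenvalues collide. For real symmetric
matrices the answer goes back to von Neumann and Wigner \cite{NW}: collisions have
codimension two, so a generic path avoids them. Without selfadjointness this can fail.
For instance, in a path of real matrices, two real eigenvalues cannot become a complex
conjugate pair without meeting.

We consider this question for the Zakharov-Shabat operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+
\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix},
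\]
the Lax operator of the focusing NLS equation on $\T=\R/\Z$. The potential ranges over
the real Hilbert space
\[
iH^N_r=\{\varphi=(\varphi_1,\varphi_2)\in H^N(\T,\C)^2\,|\,
\varphi_2=-\overline{\varphi_1}\},\qquad N\in\Z_{\ge0}.
\]
The {\em periodic eigenvalues} of $L(\varphi)$ are those of the two boundary value
problems $f(1)=f(0)$ and $f(1)=-f(0)$ on $[0,1]$, taken together. An eigenvalue is
{\em simple} if its algebraic multiplicity is one. The following notion comes from
\cite{KLT}.

\begin{Def}
A potential $\varphi\in iH^0_r$ is {\em standard} if the non-real periodic eigenvalues
of $L(\varphi)$ are simple and the real ones have algebraic multiplicity two.
\end{Def}

Write $\mathcal S_p$ for the set of standard potentials. Our purpose is to give a short
proof of the main result of \cite{KLT}, namely Theorem 1.2 of that paper together with
the accompanying density statement.

\begin{thm}[Kappeler, Lohrmann, Topalov]\label{thm:main}
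For every $N\in\Z_{\ge0}$, the set $\mathcal S_p\cap iH^N_r$ is path connected and
dense in $iH^N_r$.
\end{thm}

We deduce it from a stronger statement. Let $\mathcal T\subseteq\mathcal S_p$ be the set
of potentials all of whose periodic eigenvalues are non-real and simple. Recall that a
set is {\em meagre} if it is a countable union of nowhere dense sets, and
{\em residual} if its complement is meagre.

\begin{thm}\label{thm:lines}
Let $N\in\Z_{\ge0}$ and $\psi\in iH^N_r$. Then for all $h$ in a residual subset of
$iH^N_r$,
\[
\psi+th\in\mathcal T\qquad\forall\,t\in\R\setminus\{0\}.
\]
\end{thm}

\begin{rem}\label{rem:idea}
Although the potential varies in a real space, the spectral parameter is complex. If
$f(t,\lambda)$ is a smooth function $\R\times\C\to\C$, holomorphic in $\lambda$, then
its differential has real rank at most one wherever $\partial_\lambda f=0$. Hence if
$0$ is a regular value of $f$, all zeros of all the functions $f(t,\cdot)$ are simple.
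In this way Sard's theorem excludes zeros of every order $\ge2$ at once.
\end{rem}

The proof in \cite{KLT} confines the relevant eigenvalues to a disk by counting lemmas
for the periodic and the Dirichlet spectrum. It then uses symmetric functions of
clusters of eigenvalues to construct, for each possible multiplicity, local submanifolds
of codimension two. Finally it removes multiple eigenvalues from a path by two
successive inductions. None of these steps is needed here, and no result of \cite{KLT}
is used. In Section \ref{sec:setup} we collect elementary facts on the Floquet matrix.
In Section \ref{sec:proof} we show that this matrix is a submersive function of the
potential, except at plane waves, and deduce Theorems \ref{thm:lines} and
\ref{thm:main}. The form of Sard's theorem that we need is derived from the classical
one in Appendix A.

The same argument applies to the Dirichlet problem $f_1(0)=f_2(0)$, $f_1(1)=f_2(1)$.
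Let $\mathcal S_D$ be the set of potentials in $iH^0_r$ whose Dirichlet eigenvalues are
all simple. The following complement, which is not needed for Theorem \ref{thm:main},
is proved in Section \ref{sec:dirichlet}.

\begin{thm}\label{thm:dirichlet}
Theorem \ref{thm:lines} remains true with $\mathcal T\cap\mathcal S_D$ in place of
$\mathcal T$. In particular, $\mathcal S_D\cap iH^N_r$ is path connected and dense in
$iH^N_r$ for every $N\in\Z_{\ge0}$.
\end{thm}

Several of the ingredients have a history. The use of transversality to obtain simple
spectrum along generic curves of selfadjoint operators is due to Uhlenbeck \cite{Uh};
see \cite{Te}, \cite{Ke} for related results. For Hill's equation, Burghelea, Saldanha,
and Tomei \cite{BST} use the submersivity of the monodromy map to study the potentials
with a periodic eigenvalue at zero. Plane waves already occur as the exceptional case
of a gradient computation in \cite[proof of Theorem 3.2]{KLT}, and
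Proposition \ref{pr:submersion} below extends that computation from the trace to the
whole Floquet matrix. The density of $\mathcal S_D$ is part of \cite[Theorem 1.4]{KLT}.
That theorem also asserts that $\mathcal S_p$ and $\mathcal S_D$ are open, which we
neither use nor reprove. The residuality of $\mathcal T$ is known as well; see
\cite[Theorem 1.2]{KT}. In the latter paper, paths of standard potentials serve to
construct action-angle coordinates for the focusing NLS equation.

\section{Set-up}\label{sec:setup}

The material of this section is classical (cf.\ \cite{GK}), and we include the short
proofs. Fix $N\in\Z_{\ge0}$ and let $E=H^N(\T,\C)$, regarded as a real Hilbert space.
We identify $E$ with $iH^N_r$ by $q\mapsto\varphi=-i(q,\bar q)$. A prime denotes
$\partial_x$, a dot denotes $\partial_\lambda$, and $I$ is the $2\times2$ identity
matrix.

\medskip

\noindent{\it Floquet matrix:}
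The equation $L(\varphi)f=\lambda f$ is equivalent to
\[
f'=Uf,\qquad U=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}.
\]
Let $F=F(x,\lambda,q)$ be the matrix solution with $F(0)=I$. The Floquet matrix and the
discriminant are
\[
M(\lambda,q)=F(1,\lambda,q),\qquad\Delta(\lambda,q)=\tr M(\lambda,q).
\]
The $n$th term of the Picard series for $F$ is a homogeneous polynomial of degree $n$ in
$U$, bounded by $\|U\|_{L^1}^n/n!$. Hence $F$ and $M$ depend smoothly on
$(\lambda,q)\in\C\times E$ and holomorphically on $\lambda$. By variation of constants,
the derivative of $M$ in the direction $k\in E$ is given by
\begin{equation}\label{eq:dM}
M^{-1}\,\partial_qM(k)=\int_0^1F^{-1}\begin{pmatrix}0&k\\-\bar k&0\end{pmatrix}F\,dx.
\end{equation}
The matrix $U$ is traceless, and for real $\lambda$ it is also skew-Hermitian. Therefore
$F$ and $M$ take values in the group
\[
G_\lambda=\begin{cases}SU(2),&\lambda\in\R,\\ SL(2,\C),&\lambda\in\C\setminus\R.\end{cases}
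\]
Its Lie algebra $\g_\lambda$ has real dimension three in the first case and six in the
second.

\medskip

\noindent{\it Periodic spectrum:}
Let $\epsilon\in\{\pm1\}$. As $\det M=1$, we have
$\det(M-\epsilon I)=2-\epsilon\Delta$. Thus $\lambda$ is an eigenvalue for the boundary
condition $f(1)=\epsilon f(0)$ iff $\Delta(\lambda,q)=2\epsilon$. In particular, the two
boundary value problems have no common eigenvalue.

Differentiating $L(\varphi)F=\lambda F$ in $\lambda$ gives
$(L(\varphi)-\lambda)\dot F=F$, with $\dot F(0)=0$. So for any $v\in\C^2$,
\begin{equation}\label{eq:chain}
(L(\varphi)-\lambda)g=Fv\quad\Longrightarrow\quad g=\dot Fv+Fg(0).
\end{equation}

\begin{Lm}\label{lm:simple}
If $\Delta(\lambda,q)=2\epsilon$, $M(\lambda,q)\ne\epsilon I$, and
$\dot\Delta(\lambda,q)\ne0$, then $\lambda$ is a simple periodic eigenvalue.
\end{Lm}

\begin{proof}
The kernel of $M-\epsilon I$ is spanned by one vector $v\ne0$, so the eigenspace is
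spanned by $Fv$. If $\lambda$ is not simple, there is $g$ with
$(L(\varphi)-\lambda)g=Fv$ and $g(1)=\epsilon g(0)$. Put $w=g(0)$. By \eqref{eq:chain},
$\dot Mv+(M-\epsilon I)w=0$, and hence as $z\to\lambda$,
\[
\big(M(z,q)-\epsilon I\big)\big(v+(z-\lambda)w\big)=O(|z-\lambda|^2).
\]
Multiplying by the adjugate of $M(z,q)-\epsilon I$ and using $v\ne0$, we get
$2-\epsilon\Delta(z,q)=O(|z-\lambda|^2)$. This contradicts $\dot\Delta(\lambda,q)\ne0$.
\end{proof}

\noindent{\it Plane waves:}
Let $\mathcal P$ be the set of $q\in E$ that agree a.e.\ on $[0,1]$ with
$\alpha e^{i\omega x}$ for some $\alpha\in\C$, $\omega\in\R$. Note that
$0\in\mathcal P$. The set $\mathcal P$ is a continuous image of $\C\times\R$ if $N=0$,
and of $\C\times2\pi\Z$ if $N\ge1$. In both cases it is a countable union of compact
subsets of $E$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The only computation in the proof is the following one.

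\begin{pr}\label{pr:submersion}
Let $q\in E\setminus\mathcal P$ and $\lambda\in\C$. Then the map \eqref{eq:dM} from $E$
to $\g_\lambda$ is onto. In other words, $M(\lambda,\cdot):E\to G_\lambda$ is a
submersion at $q$.
\end{pr}

\begin{proof}
The real bilinear form $(A,B)\mapsto\re\tr(AB)$ is non-degenerate on $\g_\lambda$, as
one sees by taking $B=A^*$. So it suffices to show that any $A\in\g_\lambda$ orthogonal
to the range of \eqref{eq:dM} vanishes. Set
\[
Y(x)=F(x)AF(x)^{-1}=\begin{pmatrix}a&b\\c&-a\end{pmatrix}\in\g_\lambda .
\]
By \eqref{eq:dM}, the orthogonality means that for all $k\in E$,
\[
0=\re\int_0^1(ck-b\bar k)\,dx=\re\int_0^1(c-\bar b)k\,dx .
\]
As $E$ is dense in $L^2$, it follows that $c=\bar b$. The function $Y$ is absolutely
continuous and satisfies $Y'=UY-YU$ a.e., that is,
\begin{equation}\label{eq:abc}
a'=q\bar b+\bar qb,\qquad b'=-2i\lambda b-2aq,\qquad
\bar b'=2i\lambda\bar b-2a\bar q .
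\end{equation}

We claim that $b=0$. If $\lambda$ is real, then $Y$ is skew-Hermitian. So $c=-\bar b$,
and the claim follows. If $\lambda$ is not real, compare the second equation in
\eqref{eq:abc} with the complex conjugate of the third. This gives
\[
b=i\kappa q,\qquad\text{where}\quad\kappa=\im a/\im\lambda .
\]
As $\kappa$ is real, the first equation becomes $a'=0$. Hence $a$ and $\kappa$ are
constant. If $\kappa\ne0$, the second equation reads $b'=i\omega b$ with the real
constant $\omega=2(a/\kappa-\lambda)$. Then $q=b/(i\kappa)$ belongs to $\mathcal P$,
contrary to the assumption. So $\kappa=0$, and the claim is proved.

With $b=0$, the equations \eqref{eq:abc} say that $a$ is constant and $aq=0$. Since
$q\ne0$, we get $a=0$. Thus $A=Y(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Let $\psi\in E$ and $\R^*=\R\setminus\{0\}$. The set
\[
\mathcal Z=\{(q-\psi)/t\,|\,q\in\mathcal P,\ t\in\R^*\}
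\]
is a countable union of compact sets. As $E$ has infinite dimension, $\mathcal Z$ is
meagre. Consider the three smooth maps
\begin{align*}
\Psi_1&:(\R^*\times\R)\times E\to SU(2),&
(t,\lambda,h)&\mapsto M(\lambda,\psi+th),\\
\Psi_2&:(\R^*\times(\C\setminus\R))\times E\to SL(2,\C),&
(t,\lambda,h)&\mapsto M(\lambda,\psi+th),\\
\Psi_3&:(\R^*\times(\C\setminus\R))\times E\to\C,&
(t,\lambda,h)&\mapsto\Delta(\lambda,\psi+th).
\end{align*}
Apply Lemma \ref{lm:sard} to $\Psi_1$ and $\Psi_2$ with the values $\pm I$, and to
$\Psi_3$ with the values $\pm2$. We obtain a residual set of $h\in E\setminus\mathcal Z$
with the following property.
\begin{itemize}
\item[$(*)$] If $\Psi_j$ takes one of these values at $(t,\lambda,h)$ and
$\partial_h\Psi_j$ is onto there, then $\partial_{(t,\lambda)}\Psi_j$ is onto there as
well.
\end{itemize}
Fix such an $h$, let $t\in\R^*$, and let $\lambda$ be a periodic eigenvalue for the
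potential $q=\psi+th$. Then $\Delta(\lambda,q)=\pm2$. Since $h\notin\mathcal Z$, we have
$q\notin\mathcal P$, so Proposition \ref{pr:submersion} applies to $q$. Note also that
$\partial_h=t\,\partial_q$ with $t\ne0$.

\smallskip

{\em Step 1: $\lambda$ is not real.} Otherwise $M=M(\lambda,q)$ is an element of $SU(2)$
with trace $\pm2$, so $M=\pm I$. By Proposition \ref{pr:submersion} and $(*)$,
$\partial_{(t,\lambda)}\Psi_1$ would map a space of dimension two onto one of dimension
three.

\smallskip

{\em Step 2: $M\ne\pm I$.} Otherwise, in the same way, $\partial_{(t,\lambda)}\Psi_2$
would map a space of real dimension three onto one of real dimension six.

\smallskip

{\em Step 3: $\dot\Delta(\lambda,q)\ne0$.} By Proposition \ref{pr:submersion} and
Step 1, the range of $\partial_h\Psi_3$ is $\{\tr(MA)\,|\,A\in\mathfrak{sl}(2,\C)\}$.
This is a complex subspace of $\C$. It is non-zero because, by Step 2, $M$ is not a
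scalar matrix. So $\partial_h\Psi_3$ is onto, and by $(*)$ so is
\[
\partial_{(t,\lambda)}\Psi_3:\R\times\C\to\C,\qquad
(\tau,\mu)\mapsto\tau\,\partial_t\Psi_3+\mu\,\dot\Delta(\lambda,q).
\]
As $\tau$ is real, this forces $\dot\Delta(\lambda,q)\ne0$.

\smallskip

By Lemma \ref{lm:simple}, $\lambda$ is simple. Thus $q\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\psi\in iH^N_r$, let $\mathcal V_\psi$ be the set of $\eta\in iH^N_r$ such that the
half-open segment $(\psi,\eta]$ lies in $\mathcal T$. By Theorem \ref{thm:lines},
$\mathcal V_\psi$ is residual. As
$\mathcal V_\psi\subseteq\mathcal T\subseteq\mathcal S_p$, the density follows from
Baire's theorem. Given $\zeta,\xi\in\mathcal S_p\cap iH^N_r$, Baire's theorem also
provides a point $\eta\in\mathcal V_\zeta\cap\mathcal V_\xi$. The path
$[\zeta,\eta]\cup[\eta,\xi]$ joins $\zeta$ to $\xi$ in $\mathcal S_p\cap iH^N_r$.
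\end{proof}

\begin{rem}
The same proof shows that $\mathcal S\cap iH^N_r$ is path connected for every set
$\mathcal S$ containing $\mathcal T$, including $\mathcal T$ itself. Moreover, $\eta$
can be taken arbitrarily close to the midpoint of $[\zeta,\xi]$.
\end{rem}

\section{Proof of Theorem \ref{thm:dirichlet}}\label{sec:dirichlet}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
Let $e$ be the column vector $(1,1)^T$ and $r$ the row vector $(1,-1)$. The Dirichlet
eigenvalues are the zeros of $\chi(\lambda,q)=rM(\lambda,q)e$, and the eigenspace is
spanned by $Fe$. If such an eigenvalue is not simple, then $(L(\varphi)-\lambda)g=Fe$
for some $g$ with $g(0)\in\C e$ and $rg(1)=0$. By \eqref{eq:chain} this implies
$\dot\chi(\lambda,q)=0$.

Suppose that $q\notin\mathcal P$ and $\chi(\lambda,q)=0$. The non-zero row $rM$
annihilates $e$, so $rM=\gamma r$ with $\gamma\ne0$. By Proposition
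\ref{pr:submersion}, the range of $\partial_q\chi$ contains $\gamma\,rAe$ for all
$A\in\mathfrak{su}(2)$. Since
\[
r\begin{pmatrix}is&u\\-u&-is\end{pmatrix}e=2(u+is),\qquad s,u\in\R,
\]
this range is all of $\C$. Now apply Lemma \ref{lm:sard} to the map
$(t,\lambda,h)\mapsto\chi(\lambda,\psi+th)$ on $(\R^*\times\C)\times E$ with the value
$0$. As in Step 3 above, for a residual set of $h\in E\setminus\mathcal Z$ and all
$t\ne0$, every zero of $\chi(\cdot,\psi+th)$ is simple. Hence $\psi+th\in\mathcal S_D$.
Intersecting this residual set with the one of Theorem \ref{thm:lines} proves the first
statement. The second follows as in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Appendix A: Sard's theorem with a parameter}

The lemma below is a standard form of the parametric transversality theorem
(cf.\ \cite{Ab}, \cite{Sm}). For completeness we derive it from Sard's theorem
\cite{Sa}, which says that the critical values of a $C^\infty$ map between finite
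dimensional, second countable manifolds form a null set.

\begin{Lm}\label{lm:sard}
Let $E$ be a separable real Hilbert space, $X\subseteq\R^n$ an open set, $G$ a finite
dimensional manifold, $y\in G$, and $\Psi:X\times E\to G$ a $C^\infty$ map. Call
$(z,h)\in X\times E$ {\em bad} if $\Psi(z,h)=y$ and $\partial_h\Psi(z,h)$ is onto, but
$\partial_z\Psi(z,h)$ is not. Then the projection to $E$ of the set of bad points is
meagre.
\end{Lm}

\begin{proof}
Given a bad point, choose a finite dimensional subspace $V\subseteq E$ such that
$\partial_h\Psi|_V$ is onto at this point. The set $\Omega\subseteq X\times E$ where
$\partial_h\Psi|_V$ is onto is open. So the point has a neighborhood
$K\times B\subseteq\Omega$, where $K$ and $B$ are closed balls. By separability,
countably many such neighborhoods cover all bad points. The bad points in $K\times B$
form a closed set, and as $K$ is compact, its projection $C\subseteq E$ is closed. It
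remains to show that $C$ has empty interior.

Let $h\in C$. By the implicit function theorem,
\[
W=\{(z,v)\in X\times V\,|\,(z,h+v)\in\Omega,\ \Psi(z,h+v)=y\}
\]
is a finite dimensional manifold. By Sard's theorem, the projection $W\to V$ has regular
values $v$ arbitrarily close to $0$. For such a $v$ and any $(z,v)\in W$, each $k\in V$
is the second component of a vector $(u,k)$ tangent to $W$. This means that
$\partial_z\Psi\,u=-\partial_h\Psi\,k$ at $(z,h+v)$. As $\partial_h\Psi|_V$ is onto at
this point, so is $\partial_z\Psi$. Hence no point of $\Omega$ of the form $(z,h+v)$ is
bad, and therefore $h+v\notin C$.
\end{proof}

\end{document}
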